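\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmA}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\k}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Cohomology via restricted enveloping algebras]
{Finite generation of some cohomology rings \\ via restricted enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In odd characteristic $p$, Nguyen, Wang, and Witherspoon proved finite generation
of cohomology for the bosonizations of the Nichols algebra of Jordan type over
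cyclic groups, and for their liftings of dimension $27$. We give a short,
elementary proof. A change of generators shows that each of these algebras is a
restricted enveloping algebra, up to a semisimple tensor factor. Finite generation
then follows from one long exact sequence and the Hilbert basis theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is conjectured that every finite dimensional Hopf algebra has a finitely
generated cohomology ring (see~\cite{EO}). Restricted enveloping algebras were
among the first cases settled, by Friedlander and Parshall~\cite{FP83,FP87}, and the
general cocommutative case is a theorem of Friedlander and Suslin~\cite{FS}.
Nguyen, Wang, and Witherspoon~\cite{NWW} verified the conjecture for two families of
noncocommutative pointed Hopf algebras in positive characteristic. The purpose of this
paper is to give a simpler proof of their theorem, which we obtain as
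Theorem~\ref{thm:main} below:

\begin{thmA}
Suppose the field $\k$ is algebraically closed of characteristic $p>2$, and let $R$
be the rank two Nichols algebra of Jordan type. The cohomology ring $\coh^*(A,\k)$ is
finitely generated in each of these cases:
\begin{enumerate}
\item $A=R\#\k G$, where $G$ is cyclic of order $q$ and $p$ divides $q$;
\item $p=q=3$ and $A$ is a lifting of $R\#\k G$.
\end{enumerate}
\end{thmA}

The proof in~\cite{NWW} finds permanent cycles in a May spectral sequence by computing
the differentials of twisted tensor product resolutions and of Anick resolutions.
Bosonizations of $R$ have also been treated by an argument in the style of
Evens~\cite{NWi}, through finite generation for Drinfeld doubles of finite group
schemes~\cite{AN}, and through the deformation sequences of Negron and
Pevtsova~\cite{NP}, in~\cite{AJNOPSW}. For part~(2), we know of no earlier proof other
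than the original one.

Our proof rests on the observation that, once their coproducts are forgotten, these
Hopf algebras are classical objects. In Section~\ref{sec:generators} we show that a
bosonization in~(1) is the tensor product of a semisimple group algebra with the
restricted enveloping algebra of a nilpotent Lie algebra, and that a lifting in~(2) is
the restricted enveloping algebra either of a three dimensional solvable Lie algebra
or of $\mathfrak{sl}_2$. The theorem is therefore a special case of that of Friedlander
and Parshall. So that no part of the argument is left to a citation, we prove their
result as well, in Section~\ref{sec:fg}. We use no spectral sequence, and we compute no
differential.

Several ideas here come from earlier work. Erdmann, Solberg, and Wang~\cite{ESW}
studied the cohomology of connected Hopf algebras of dimension $p^3$ by identifying the
underlying algebras. In characteristic~$0$, a nonlinear change of generators relates
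the Jordanian quantum algebra $U_h(\mathfrak{sl}_2)$ to $U(\mathfrak{sl}_2)$~\cite{ACC},
and the corresponding lifting of the Jordan plane is a localization of
$U(\mathfrak{sl}_2)$ (see the introduction of~\cite{Lu}).
Proposition~\ref{prop:one} is a finite dimensional counterpart, in which the cubes of the
new generators must also be controlled. The element $z$ in
Proposition~\ref{prop:bos} is, up to conventions, a square root of the central element
used in~\cite{Lu}. The argument of Section~\ref{sec:fg} is the standard one for complete
intersections, going back to Gulliksen~\cite{Gul} and Eisenbud~\cite{Eis};
see~\cite[\S1]{KKZ} and~\cite{NP} for noncommutative versions. To our knowledge, the
isomorphisms of Section~\ref{sec:generators} are new.

\section{Settings}

We fix an algebraically closed field $\k$ of characteristic $p>2$ and write
$[a,b]=ab-ba$. If $A$ is an augmented algebra and $M$ is a left $A$-module, then $A^+$
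is the augmentation ideal and $\coh^*(A,M)=\Ext^*_A(\k,M)$. The Yoneda product makes
$\coh^*(A,\k)$ a ring and $\coh^*(A,M)$ a right module over it. These structures depend
only on the augmented algebra $A$. When $A$ is a Hopf algebra, $\coh^*(A,\k)$ is graded
commutative (see, e.g.,~\cite{SA}).

\subsection{Restricted enveloping algebras}
\label{subsec:restricted}

We recall some facts from~\cite[Chapter~V]{Jac}. Let $\g$ be a restricted Lie algebra
with basis $a_1,\dots,a_n$ and universal enveloping algebra $U(\g)$. The elements
$z_i=a_i^p-a_i^{[p]}$ are central in $U(\g)$. By the PBW theorem, as one sees on
comparing leading terms, the monomials
\begin{equation}\label{eqn:PBW}
 z_1^{m_1}\cdots z_n^{m_n}\,a_1^{r_1}\cdots a_n^{r_n}
 \qquad (m_i\geq 0,\ \ 0\leq r_i<p)
\end{equation}
form a basis of $U(\g)$. The restricted enveloping algebra
$u(\g)=U(\g)/(z_1,\dots,z_n)$ is a Hopf algebra of dimension $p^n$. We will recognize
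such algebras as follows.

\begin{lemma}\label{lem:recognize}
Let $A$ be an augmented algebra of dimension $p^n$, generated by elements
$a_1,\dots,a_n$ of $A^+$. If their linear span $\g$ contains every $[a_i,a_j]$ and every
$a_i^p$, then $A\cong u(\g)$ as augmented algebras.
\end{lemma}

\begin{proof}
By Jacobson's formula, $(a+b)^p-a^p-b^p$ is a Lie polynomial in $a$ and $b$. Hence $\g$
is a restricted Lie subalgebra of $A$. The induced map $u(\g)\to A$ preserves
augmentations and is onto. It is bijective because $\dim u(\g)\leq p^n$.
\end{proof}

\subsection{The Nichols algebra of Jordan type and its bosonization}
\label{subsec:R}

The Nichols algebra in question is
\[
 R=\k\langle x,y\rangle\big/\big(x^p,\ y^p,\ yx-xy-\tfrac12x^2\big),
\]
of dimension $p^2$~\cite[Theorem~3.5]{CLW}. Let $G=\langle g\rangle$ be cyclic of order
$q$, with $p\mid q$, acting on $R$ by ${}^gx=x$ and ${}^gy=x+y$. As an algebra, the
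bosonization $R\#\k G$ is the skew group algebra. Its augmentation sends $x,y$ to $0$
and $g$ to $1$. (The other sign convention, ${}^gy=y-x$, gives the same augmented
algebra, on replacing $g$ by $g^{-1}$.)

\subsection{The liftings of dimension 27}
\label{subsec:H}

Let $p=q=3$. A lifting of $R\#\k G$ is a Hopf algebra whose associated graded Hopf
algebra, for the coradical filtration, is $R\#\k G$. By the classification of Nguyen and
Wang~\cite{NWa}, in the form given in~\cite[\S2.3]{NWW}, the liftings are the
$27$-dimensional algebras $H(\epsilon,\mu,\tau)$, for $\epsilon\in\{0,1\}$ and
$\mu,\tau\in\k$, with generators $g,x,y$ and relations
\begin{gather*}
 g^3=1,\qquad x^3=\epsilon x,\qquad y^3+\epsilon y^2+(\mu\epsilon-\tau-\mu^2)y=0,\\
 [x,g]=\epsilon(g^2-g),\qquad [y,g]=xg+\mu(g-g^2),\\
 [y,x]=-x^2+(\mu+\epsilon)x+\epsilon y+\tau(1-g^2).
\end{gather*}
Again the augmentation sends $x,y$ to $0$ and $g$ to $1$. We will not need the coproduct
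of either family.

\section{Changes of generators}
\label{sec:generators}

In this section we apply Lemma~\ref{lem:recognize} three times. All isomorphisms are
isomorphisms of augmented algebras.

\subsection{The bosonization}

Write $G=P\times C$, where $P$ has order $p^a$ and $C$ has order prime to $p$.

\begin{prop}\label{prop:bos}
There is a restricted Lie algebra $\g$ of dimension $a+2$ such that
$R\#\k G\cong u(\g)\ot\k C$.
\end{prop}

\begin{proof}
All $p$th powers in $G$ act trivially on $R$. In particular $C$ does, so
$R\#\k G\cong(R\#\k P)\ot\k C$. Since $P$ has odd order, the component of $g$ in $P$ has a
square root $h\in P$. Then $h$ generates $P$, and ${}^hx=x$, ${}^hy=y+\frac12x$. Put
\[
 w=h-1,\qquad z=xh .
\]
We have $[w,y]=\frac12z$ and $[w,z]=0$, while
\[
 [y,z]=[y,x]h+x[y,h]=\tfrac12x^2h-\tfrac12x^2h=0 .
\]
Moreover $w^p=h^p-1$ is central, and $y^p=z^p=w^{p^a}=0$. Thus
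Lemma~\ref{lem:recognize} applies to the $a+2$ generators
$y,z,w,w^p,\dots,w^{p^{a-1}}$ of the $p^{a+2}$-dimensional algebra $R\#\k P$.
\end{proof}

When $q=p$, the Lie algebra $\g$ is the Heisenberg algebra.

\subsection{The liftings with $\epsilon=0$}

For the rest of this section, $p=3$.

\begin{prop}\label{prop:zero}
Let $\lambda=\tau+\mu^2$. Then $H(0,\mu,\tau)\cong u(\g)$, where $\g$ has basis $w,z,y$ and
\[
 [w,z]=0,\quad [y,w]=z,\quad [y,z]=\lambda w,\quad
 w^{[3]}=z^{[3]}=0,\quad y^{[3]}=\lambda y .
\]
\end{prop}

\begin{proof}
Put $w=g-1$, $s=x-\mu w$, and $z=sg$. The elements $w,z,y$ lie in the augmentation ideal
and generate the algebra. Since $g$ and $x$ commute, $[w,z]=0$ and $w^3=z^3=0$. The
defining relations give $[y,w]=z$ and $y^3=\lambda y$. Finally,
\begin{align*}
 [y,x]&=-x^2+\mu x+\tau(w-w^2),\\
 s(s-\mu g)&=(x-\mu w)(x+\mu w-\mu)=x^2-\mu x+\mu^2(w-w^2),
\end{align*}
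and therefore
\[
 [y,z]=\big([y,x]-\mu z\big)g+sz=\big([y,x]+s(s-\mu g)\big)g
 =\lambda(w-w^2)(1+w)=\lambda w .
\]
Now apply Lemma~\ref{lem:recognize}.
\end{proof}

\subsection{The liftings with $\epsilon=1$}

We use two identities that hold in every algebra of characteristic $3$, as one checks by
expanding the brackets:
\begin{align}
 (a+b)^3&=a^3+b^3+[a,[a,b]]+[b,[b,a]],\label{eqn:cube}\\
 abc+acb+bac+bca+cab+cba&=[a,[b,c]]+[b,[a,c]].\label{eqn:six}
\end{align}

\begin{prop}\label{prop:one}
For all $\mu,\tau\in\k$, we have $H(1,\mu,\tau)\cong u(\mathfrak{sl}_2)$.
\end{prop}

\begin{proof}
Put
\[
 e=g^{-1}-1=g^2-1,\qquad t=x^2-(\mu+1)x,\qquad v=y-t+\tau e,\qquad f=v-\tau e^2 .
\]
The elements $e,x,f$ lie in the augmentation ideal and generate the algebra, and $e^3=0$,
$x^3=x$. By Lemma~\ref{lem:recognize}, it suffices to show that
\begin{equation}\label{eqn:sl2}
 [x,e]=e,\qquad [x,f]=-f,\qquad [e,f]=x,\qquad f^3=0 ,
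\end{equation}
for then $e,\,2x,\,-f$ is a standard basis of the restricted Lie algebra
$\mathfrak{sl}_2$.\medskip

\noindent\textbf{The commutators.}
Using $[b,g^{-1}]=-g^{-1}[b,g]g^{-1}$, the defining relations give
\[
 [x,e]=e,\qquad [y,e]=-x-ex-\mu e,\qquad [x,y]=t-y+\tau e .
\]
The first of these implies $[t,e]=xe+ex-(\mu+1)e=-ex-\mu e$. Hence
\[
 [e,v]=x,\qquad [x,v]=t-y+2\tau e=-v .
\]
As $[x,e^2]=2e^2=-e^2$, the first three relations in~\eqref{eqn:sl2} follow.\medskip

\noindent\textbf{The cube of $v$.}
The derivation $\ad x$ satisfies $(\ad x)^3=\ad x^3=\ad x$, so its eigenspaces grade the
algebra by $\mathbb{Z}/3\mathbb{Z}$. The three terms of $y=v+t-\tau e$ have degrees
$-1,0,1$. By~\eqref{eqn:six}, the sum of the six products of $v,t,e$ in all orders is
\[
 [v,[t,e]]+[t,[v,e]]=[v,-ex-\mu e]=x^2-ev+\mu x .
\]
So the components of degree $0$ of $y^3$, $y^2$, and $y$ are, respectively,
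\[
 v^3+t^3-\tau(x^2-ev+\mu x),\qquad t^2-\tau(2ev-x),\qquad t .
\]
The component of degree $0$ of the relation $y^3+y^2+(\mu-\tau-\mu^2)y=0$ is therefore
\[
 v^3+t(t+\mu)(t+1-\mu)-\tau(ev-x^2+x)=0 .
\]
As a polynomial in $x$, $t$ takes the values $0,\,-\mu,\,\mu-1$ at $0,1,-1$. The middle
term is thus a multiple of $x^3-x=0$, and $v^3=\tau(ev-x^2+x)$.\medskip

\noindent\textbf{The cube of $f$.}
We have $[v,e^2]=-xe-ex=ex-e$. It follows that $[v,[v,e^2]]=ev-x^2+x$ and
$[e^2,[e^2,v]]=e[x,e^2]=-e^3=0$. By~\eqref{eqn:cube},
\[
 f^3=v^3-\tau(ev-x^2+x)=0 . \qedhere
\]
\end{proof}

\section{Finite generation}
\label{sec:fg}

We now prove the theorem of Friedlander and Parshall, by passing from $U(\g)$ to $u(\g)$
one central element at a time, and then deduce the main theorem.

\subsection{Factoring out a central element}

Let $Q$ be an augmented algebra, let $z\in Q^+$ be a central non-zero-divisor, and put
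$\overline Q=Q/zQ$ and $N=Q^+/zQ^+$. Since $zQ/zQ^+\cong\k$ and $Q^+/zQ=\overline Q{}^+$,
there is an exact sequence of $\overline Q$-modules
\begin{equation}\label{eqn:two-ext}
 0\longrightarrow\k\xrightarrow{\ 1\mapsto z\ }N\longrightarrow\overline Q
 \longrightarrow\k\longrightarrow0 .
\end{equation}
Denote its class by $\xi(Q,z)\in\coh^2(\overline Q,\k)$. This class is natural: if a map
$Q\to Q'$ of augmented algebras takes $z$ to a central non-zero-divisor $z'$, then it
induces a map of the sequences~\eqref{eqn:two-ext} that is the identity at both ends,
so $\xi(Q',z')$ pulls back to $\xi(Q,z)$.

\begin{lemma}\label{lem:exact}
For every $\overline Q$-module $M$, the kernel of the inflation map
$\coh^*(\overline Q,M)\to\coh^*(Q,M)$ is $\coh^*(\overline Q,M)\cdot\xi(Q,z)$.
\end{lemma}

\begin{proof}
Inflation is injective in degrees $0$ and $1$, since $Q$-linear maps between
$\overline Q$-modules are $\overline Q$-linear. Let $i\geq2$, and let $F$ be a free
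resolution of $Q^+$ over $Q$. Because $z$ acts injectively on $Q^+$ and on each term of
$F$, the complex $F/zF$ is a free resolution of $N$ over $\overline Q$. Also
$\Hom_{\overline Q}(F/zF,M)=\Hom_Q(F,M)$. By dimension shifting,
\[
 \Ext^{i-1}_{\overline Q}(N,M)\cong\Ext^{i-1}_Q(Q^+,M)\cong\coh^i(Q,M),\qquad
 \Ext^{i-1}_{\overline Q}(\overline Q{}^+,M)\cong\coh^i(\overline Q,M).
\]
The long exact sequence for $0\to\k\to N\to\overline Q{}^+\to0$ thus contains
\[
 \coh^{i-2}(\overline Q,M)\longrightarrow\coh^i(\overline Q,M)\longrightarrow\coh^i(Q,M).
\]
The first map is the composite of the connecting maps of the two short exact sequences
that make up~\eqref{eqn:two-ext}, so it is multiplication by $\pm\xi(Q,z)$. The second is
induced by the projection $Q^+\to\overline Q{}^+$, so it is inflation.
\end{proof}

\subsection{Cohomology of restricted enveloping algebras}

\begin{thm}[Friedlander--Parshall]\label{thm:FP}
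Let $\g$ be a restricted Lie algebra of dimension $n$. There are
$\xi_1,\dots,\xi_n\in\coh^2(u(\g),\k)$ such that $\coh^*(u(\g),M)$ is a finitely generated
$\k[\xi_1,\dots,\xi_n]$-module for every finite dimensional $u(\g)$-module $M$.
\end{thm}

\begin{proof}
In the notation of Section~\ref{subsec:restricted}, set
\[
 Q_j=U(\g)/(z_1,\dots,z_j),\qquad Q_j'=U(\g)/(z_i\mid i\neq j),
\]
so that $Q_0=U(\g)$ and $Q_n=u(\g)$. The basis~\eqref{eqn:PBW} shows that $z_j$ is a
non-zero-divisor in both $Q_{j-1}$ and $Q_j'$. Let
$\xi_j=\xi(Q_j',z_j)\in\coh^2(u(\g),\k)$. By naturality for the map $Q_{j-1}\to Q_j'$, the
inflation of $\xi_j$ to $Q_j$ is $\xi(Q_{j-1},z_j)$.

The classes $\xi_j$ commute, as $u(\g)$ is a Hopf algebra. Through inflation, each
$E_j=\coh^*(Q_j,M)$ is then a graded module over the noetherian ring
$S=\k[\xi_1,\dots,\xi_n]$, and the inflation maps $E_j\to E_{j-1}$ are $S$-linear.
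Lemma~\ref{lem:exact} gives embeddings of $S$-modules
\[
 E_j/E_j\xi_j\hookrightarrow E_{j-1}\qquad(1\leq j\leq n).
\]
Now $E_0$ is the cohomology of the Chevalley--Eilenberg complex
$\Hom_\k(\Lambda^*\g,M)$, so it is finite dimensional. If $E_{j-1}$ is finitely generated
over $S$, then so is $E_j/E_j\xi_j$. Homogeneous lifts of a finite set of homogeneous
generators of this quotient generate $E_j$, by induction on degree. Hence every $E_j$ is
finitely generated, and in particular $E_n$ is.
\end{proof}

\subsection{Cohomology of the bosonization and its liftings}

\begin{thm}\label{thm:main}
Let $A$ be a bosonization $R\#\k G$ as in Section~\ref{subsec:R} or a lifting
$H(\epsilon,\mu,\tau)$ as in Section~\ref{subsec:H}. Then $\coh^*(A,\k)$ is a finitely
generated algebra, and $\coh^*(A,M)$ is a finitely generated module over it for every
finite dimensional $A$-module $M$.
\end{thm}

\begin{proof}
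By Propositions~\ref{prop:bos}, \ref{prop:zero}, and~\ref{prop:one}, we have
$A\cong u(\g)\ot\k C$ for a finite dimensional restricted Lie algebra $\g$ and a group $C$
of order prime to $p$, which is trivial in the case of a lifting. The central idempotent
$|C|^{-1}\sum_{c\in C}c$ splits off $u(\g)$ as a direct factor of the algebra $A$, and acts
as $1$ on $\k$. Hence $\coh^*(A,M)\cong\coh^*(u(\g),M^C)$, compatibly with Yoneda products.
Theorem~\ref{thm:FP} now gives the statement on modules. For $M=\k$, it shows that
$\coh^*(A,\k)$ is generated as an algebra by $\xi_1,\dots,\xi_n$ and finitely many further
elements.
\end{proof}

\begin{remark}
Proposition~\ref{prop:one} also determines the cohomology ring when $\epsilon=1$. For
$p>2$, the ring $\coh^*(u(\mathfrak{sl}_2),\k)$ is the coordinate ring of the nilpotent
cone of $\mathfrak{sl}_2$, generated in degree~$2$~\cite{AJ}. Thus
\[
 \coh^*(H(1,\mu,\tau),\k)\cong\k[\alpha,\beta,\gamma]/(\alpha\beta-\gamma^2)
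\]
for all $\mu$ and $\tau$, with $\alpha,\beta,\gamma$ of degree~$2$.
\end{remark}

\end{document}
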